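# On the Boundary of Tractability for Multipacking

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *multipacking* of a graph is a vertex set that has at most $r$ members in each ball of radius $r\ge 1$. The Multipacking problem asks for one of size at least $k$. It is solvable in linear time on trees, and Das, Islam and Lokshtanov [ESA 2026] proved it NP-complete and W[2]-hard on general graphs.

We show that it is already NP-complete on trees with two extra edges, even when the graph is bipartite and has maximum degree 3. This is best possible unless P = NP, since we give a polynomial-time algorithm for trees with one extra edge. We also show that, on a class closed under subgraphs, the problem is fixed-parameter tractable in $k$ if the class is nowhere dense, and W[2]-complete otherwise. Finally, we reduce the problem on $n$-vertex graphs to subexponentially many satisfiability instances of bounded width on $n$ variables. With the recently announced algorithms for satisfiability, this lowers the running time from $O(1.53^n)$ to $2^{o(n)}$.

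**Keywords:** Multipacking, NP-completeness, Unicyclic graphs, Parameterized complexity, Subexponential algorithms

## 1 Introduction

Brewster, Mynhardt and Teshima [4] defined multipackings as the packing counterpart of dominating broadcasts. Let $d(u,v)$ denote distance in a graph $G=(V,E)$, and let $N_r[v]=\{u\in V: d(u,v)\le r\}$. A set $M\subseteq V$ is a *multipacking* if $|M\cap N_r[v]|\le r$ for all $v\in V$ and all integers $r\ge1$. The largest size of such a set is $\mathrm{mp}(G)$.

> **Multipacking problem**
> - **Input:** A graph $G$ and an integer $k$.
> - **Question:** Is $\mathrm{mp}(G)\ge k$?

The problem takes linear time on trees and polynomial time on strongly chordal graphs [3]. It can be approximated within $2+o(1)$ in general [2], and within $\frac32+o(1)$ on cactus graphs [6]. Its dual, broadcast domination, is polynomial-time solvable on all graphs [12].

Foucaud, Gras, Perez and Sikora [9] proved hardness for digraphs. The closest work to ours is that of Das, Islam and Lokshtanov [7]. Their main theorem states that the undirected problem is NP-complete, and W[2]-hard with parameter $k$. They extended NP-completeness to chordal, bipartite, claw-free, regular and CONV graphs, and gave an $O(1.53^n)$-time algorithm. They left open the complexity on planar graphs and on graphs of bounded degree, the parameterization by treewidth, and the existence of a $2^{o(n)}$-time algorithm.

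**Our Contributions.** We determine how many edges must be added to a tree to make the problem hard. Our main result is that two are enough.

**Theorem 1.** *Multipacking is NP-complete on connected graphs with $n$ vertices and $n+1$ edges. This holds even for bipartite graphs of maximum degree 3 that consist of a theta graph and pendant paths.*

These graphs are planar and have treewidth 2. Theorem 1 therefore settles the questions of [7] on NP-hardness for planar and bounded-degree graphs, and on treewidth. Unless P = NP, it also excludes running time $n^{f(c)}$, where $c$ is the feedback edge number. One extra edge is not enough. Here $\mathrm{mp}_f(G)$ denotes the value of the linear relaxation.

**Theorem 2.** *If $G$ is connected and has $n$ vertices and at most $n$ edges, then $\mathrm{mp}(G)=\lfloor \mathrm{mp}_f(G)\rfloor$, and a maximum multipacking can be found in polynomial time.*

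The W[2]-hardness in [7] also has a sharp form. It follows by subdividing a reduction from [7] and applying a theorem of Grohe, Kreutzer and Siebertz [11].

**Theorem 3.** *Let $\mathcal C$ be a class of graphs closed under subgraphs. With parameter $k$, Multipacking on $\mathcal C$ is fixed-parameter tractable if $\mathcal C$ is nowhere dense, and W[2]-complete otherwise.*

As in [11], the algorithm is uniform in $k$ when $\mathcal C$ is effectively nowhere dense, as the planar graphs are. Our last result concerns general graphs.

**Theorem 4.** *For every $\varepsilon>0$ there is an integer $w$ such that a maximum multipacking of an $n$-vertex graph can be computed in time $O(2^{\varepsilon n})$ with an oracle for $w$-SAT on at most $n$ variables.*

Two preprints of October 2026 give subexponential algorithms for $w$-SAT [5, 16]. Theorem 4 then yields running time $2^{o(n)}$ (Corollary 10). No other statement here depends on these preprints.

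**Organisation:** Section 2 fixes terminology. Sections 3 to 6 prove Theorems 1 to 4, in this order. Section 7 lists open questions.

## 2 Preliminaries

We write $[f,g]$ for the set of integers from $f$ to $g$. A *theta graph* consists of three internally disjoint paths with the same two ends. A *leg* is a pendant path, and its *tip* is its end of degree 1.

Subsets of multipackings are multipackings, and $\mathrm{mp}$ is additive over components. Multipacking belongs to NP. Given $k$, put
$$\mathrm{Far}(x,j)=V\setminus N_{k-j}[x].$$
A set $M$ of size $k$ is a multipacking if and only if $|M\cap \mathrm{Far}(x,j)|\ge j$ for all $x\in V$ and $1\le j<k$.

A *fractional multipacking* is a function $y:V\to\mathbb R_{\ge0}$ with $y(N_r[x])\le r$ for all $x\in V$ and $1\le r\le n$, where $y(S)=\sum_{v\in S}y(v)$. The maximum of $y(V)$ is $\mathrm{mp}_f(G)$.

A class closed under subgraphs fails to be *nowhere dense* exactly when, for some $q\ge1$, it contains every graph obtained from an arbitrary graph by replacing each edge with a path of length $q$ (see [11, 15]). The *width* of a CNF formula is the size of its largest clause.

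## 3 Hardness on trees with two extra edges (Proof of Theorem 1)

As in [7], we attach long legs and read the ball constraints as covering constraints on their tips. The reductions in [7] encode the instance in the balls of radius $k-1$. We use a whole range of radii, which gives a covering problem on the integer line.

### 3.1 A covering problem

We reduce from the following NP-complete problem [10].

> **Monotone SAT problem**
> - **Input:** A CNF formula $\varphi$ in which each clause has only positive or only negative literals.
> - **Question:** Is $\varphi$ satisfiable?

Number the variables $1,\dots,\nu$ and the clauses $1,\dots,b$, with the positive clauses first. We may assume that both kinds occur. Let $\eta_c=0$ if clause $c$ is positive, and $\eta_c=1$ otherwise. Put
$$\Delta=4b+7,\qquad L=\nu\Delta,\qquad o_i=(i-1)\Delta,\qquad u_c=4c+1+\eta_c .$$
For $1\le i\le \nu$, *block $i$* is $[o_i+1,o_i+\Delta]$, and its element $o_i+p$ has *offset* $p$. There are two kinds of *items*.

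(i) The *points* of block $i$ are its elements with offset in $[2,\Delta-1]$, except that offset $u_c$ is omitted when variable $i$ does not occur in clause $c$.

(ii) The *intervals* form layers $0,\dots,\nu$. Each clause $c$ contributes
$$\begin{array}{ll}
[-2(b-c)-\eta_c,\ u_c-1] & \text{to layer }0,\\
{[o_i+\sigma,\ o_{i+1}+\sigma-1]}\ \text{ for }\sigma\in\{u_c,u_c+2\} & \text{to layer } i,\ 1\le i<\nu,\\
{[o_\nu+u_c+2,\ L+2c-\eta_c]} & \text{to layer }\nu .
\end{array}$$

Since $\eta_1=0$ and $\eta_b=1$, every interval $[f,g]$ satisfies
$$g-f\text{ is even},\qquad 2b\le g-f<\Delta,\qquad [f,g]\subseteq[2-2b,\ L+2b-1].\tag{1}$$
When the intervals are listed by layer, then by $c$, then by $\sigma$, both endpoints strictly increase. Hence their midpoints are distinct.

A pair of integers $(\alpha,\gamma)$ *sees* the point $p$ if $\alpha\le p\le\gamma$. It sees the interval $[f,g]$ if $f\le\gamma$ and $g\ge\alpha$. The pair is a *window* if $\alpha\ge0$, $\gamma\le L+1$ and $\gamma-\alpha$ is even. We allow $\alpha>\gamma$. A *cover* is a multiset of items of which every window $(\alpha,\gamma)$ sees, counted with multiplicity,

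- **(W1)** at least $(\gamma-\alpha)/2$ points, and
- **(W2)** at least $b+(\gamma-\alpha)/2$ items.

Let $\kappa=\nu(\Delta+1)/2+(\nu+1)b$. In the intended cover, each clause has a chain of intervals that leaves a gap in one block. The points chosen in that block can fill the gap if its variable satisfies the clause.

**Lemma 5.** *(a) If $\varphi$ is satisfiable, then some set of $\kappa$ distinct items is a cover. (b) If there is a cover of size at most $\kappa$, then $\varphi$ is satisfiable.*

*Proof.* (a) Fix a satisfying assignment, and for each clause $c$ a variable $i(c)$ that satisfies it. The *gap* of $c$ consists of the two points of block $i(c)$ with offsets $u_c$ and $u_c+1$. Cut block $i$ into $(\Delta+1)/2$ *pieces*, given by the offsets
$$\begin{array}{ll}
\{1,2\},\{3\},\{4,5\},\{6,7\},\dots,\{\Delta-1,\Delta\}&\text{if variable $i$ is true},\\
\{1,2\},\{3,4\},\dots,\{\Delta-4,\Delta-3\},\{\Delta-2\},\{\Delta-1,\Delta\}&\text{if it is false}.
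\end{array}$$
The offsets $1,u_1,\dots,u_b,\Delta$ are pairwise non-consecutive and differ from $3$ and $\Delta-2$. So each piece contains a point. By the parity of $u_c$, both $\{u_c-1,u_c\}$ and $\{u_c+1,u_c+2\}$ are pieces of block $i(c)$, and different clauses give different pieces. Choose one point from each piece so that all points of all gaps are chosen.

For each clause $c$, choose its intervals in layers $0$ and $\nu$. In any other layer $i$, choose $\sigma=u_c$ if $i<i(c)$, and $\sigma=u_c+2$ otherwise. These intervals form *chain $c$*. Their union contains all of $[-2(b-c),L+2c-1]\supseteq[0,L+1]$ except the gap of $c$. We have now chosen $\kappa$ items.

*Case 1: The window has $\gamma-\alpha=2j\ge0$.* If $j\ge1$, the $2j-1$ integers strictly between $\alpha$ and $\gamma$ meet at least $j$ pieces. These pieces lie in $[\alpha,\gamma]$, which proves (W1). The window also sees an interval of every chain, unless $\alpha=\gamma$ lies in a gap. In that event it misses one chain but sees the chosen point $\alpha$. This proves (W2).

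*Case 2: The window has $\alpha-\gamma=2j>0$.* Now (W1) is trivial, and an interval is seen exactly when it contains $[\gamma,\alpha]$. Define the *breaks* of chain $c$ to be $-2(b-c)$, $L+2c$, and all elements of blocks with offset $u_c$, $u_c+1$ or $u_c+2$.

Suppose $[\gamma+1,\alpha]$ contains no break of chain $c$. As $\alpha\ge 0$ and $\gamma\le L+1$, we get $[\gamma,\alpha]\subseteq[-2(b-c),L+2c-1]$. Also $\gamma$ is not in the gap of $c$, since $\gamma+1$ is not a break. So $\gamma$ lies in an interval $[f,g]$ of the chain. If $g<\alpha$, then $g+1$ would be a break in $[\gamma+1,\alpha]$. Hence $[f,g]$ is seen.

Breaks of different chains differ by at least 2. Thus at most $j$ chains have a break among the $2j$ integers of $[\gamma+1,\alpha]$. At least $b-j$ intervals are seen, as (W2) requires.

(b) Take a cover of size at most $\kappa$. By (W1) for $(o_i,o_i+\Delta+1)$, it has at least $(\Delta+1)/2$ points in block $i$. For $0\le i\le\nu$, the window $(i\Delta,i\Delta)$ sees exactly the intervals of layer $i$. So the cover has at least $b$ intervals in each layer. By the choice of $\kappa$, all these bounds are equalities.

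Fix a clause $c$. Call an interval of layer $i$ *early* if it starts at or before $o_i+u_c$ (for $i\ge1$), or if it ends before $o_{i+1}+u_c$ (for $i<\nu$). The two conditions agree when both apply. Let $E_i$ count the early intervals of layer $i$ in the cover.

The window $(0,-2(b-c))$ sees exactly the early intervals of layer 0, so $E_0\ge c$. The window $(L+2c-1,L+1)$ sees exactly the intervals of layer $\nu$ that are not early, so $b-E_\nu\ge b-c+1$. Thus $E_\nu<E_0$, and $E_i<E_{i-1}$ for some $i=i(c)$.

Each of the integers $o_i+u_c$ and $o_i+u_c+1$ lies in exactly $E_i+(b-E_{i-1})<b$ intervals of the cover. By (W2), both are points of the cover. In particular, variable $i(c)$ occurs in clause $c$.

Suppose that $i(c)=i(c')=i$ for a positive clause $c$ and a negative clause $c'$. Then $u=u_c$ is odd, $v=u_{c'}$ is even, and $v\ge u+5$. Apply (W1) to the windows
$$(o_i,\ o_i+u-1),\qquad(o_i+u+2,\ o_i+v-1),\qquad(o_i+v+2,\ o_i+\Delta+1).$$
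Together they give at least $(\Delta-5)/2$ points in block $i$, besides the four with offsets $u,u+1,v,v+1$. The total exceeds $(\Delta+1)/2$, a contradiction. We can therefore set variable $i(c)$ to satisfy clause $c$, for all $c$ simultaneously. ∎

### 3.2 The graph

**Lemma 6.** *From $\varphi$ one can construct in polynomial time a graph $G$ as in Theorem 1 and an integer $k$ such that $\mathrm{mp}(G)\ge k$ if and only if $\varphi$ is satisfiable.*

*Proof.* Note that $2\le b<L/4$. Let $\ell_A=10L+b$, $\ell_B=10L$ and $\ell_C=11L$. Take a theta graph $\Theta$ with ends $s,t$ and paths $A,B,C$. The path $X\in\{A,B,C\}$ has vertices $s=X_{-\ell_X},\dots,X_{\ell_X}=t$.

The paths $A$ and $B$ form a cycle $Z$ of length $2m$, where $m=20L+b$. It is isometric because $C$ is the longest path. Write $x^*$ for the vertex opposite to $x$ on $Z$. Then $A_{-i}^*=B_i$ and $B_{-i}^*=A_i$ for $|i|\le10L$. Define two *zones*,
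$$Z_A=\{A_{1-b},\dots,A_{L+b}\},\qquad Z_B=\{B_1,\dots,B_L\}.$$
They have fewer than $3L$ vertices in total and are at distance $18L$. All other vertices of $Z$ are *ordinary*. Let $k$ be $\kappa$ plus the number of ordinary vertices, and let $h=k-m$. Then $h=18L-b+\kappa\ge17L$. We obtain $G$ from $\Theta$ as follows.

(i) Attach a leg of length $h$ at each ordinary vertex other than $s,t$. For each of $s$ and $t$, attach its leg at its neighbour on $C$, with length $h-1$. Thus every ordinary vertex has its own tip at distance $h$.

(ii) For each interval $[f,g]$, attach a leg of length $h+e$ at $A_p$, where $p=(f+g)/2$ and $e=(g-f)/2-b+1$. By (1), we have $1\le e<L$ and $A_{p-e},\dots,A_{p+e}\in Z_A$.

(iii) For each point $p$, attach a leg of length $h+1-L$ at $C_p$.

The legs are attached at distinct vertices of degree 2 in $\Theta$, and $A,B,C$ have even length. So $G$ has the required form.

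For $x\in Z$, let $\mathrm{Arc}(x,j)$ be the set of vertices of $Z$ at distance less than $j$ from $x^*$.

**Claim 6.1.** *Let $x\in Z$ and $j\ge1$.*

1. *The tip of an ordinary vertex $z$ lies in $\mathrm{Far}(x,j)$ iff $z\in \mathrm{Arc}(x,j)$.*
2. *If $x=A_{-i}$, the tip of a point lies in $\mathrm{Far}(x,j)$ iff the pair $(i-j,\,i+j)$ sees the point.*
3. *If $x=B_{-i}$, the tip of an item lies in $\mathrm{Far}(x,j)$ iff the pair $(i-j+b,\,i+j-b)$ sees the item.*

*Proof of claim.* For distinct paths $X,Y$ and $|p|\le10L$, we have
$$d(X_{-i},Y_p)=\ell_X+\ell_Y-|i-p|.$$
Indeed, this is the shorter of the direct routes through $s$ and through $t$. Traversing the third path does not help, since its length is at least $2|p|$.

The tip of $z$ is at distance $k-d(x^*,z)$ from $x$. The tip of a point $p$ is at distance $k+1-|i-p|$ from $A_{-i}$, and $k+1-b-|i-p|$ from $B_{-i}$. The tip of an interval, with $p$ and $e$ as in (ii), is at distance $k+e-|i-p|$ from $B_{-i}$. Comparing these distances with $k-j$ gives the three statements. ◁

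The pair in part 2 is a window exactly when $\mathrm{Arc}(x,j)\subseteq Z_B$, and then (W1) demands $j$ points. The pair in part 3 is a window exactly when $\mathrm{Arc}(x,j)\subseteq Z_A$, and then (W2) demands $j$ items. Every positive demand in (W1) or (W2) arises in this way, with $j\le L$.

**Claim 6.2.** *If $G$ has a multipacking $M$ of size $k$, then $\varphi$ is satisfiable.*

*Proof of claim.* The diameter of $\Theta$ is at most $\ell_A+\ell_C=m+L\le k-L$. So for $x\in Z$ and $j\le L$, the set $\mathrm{Far}(x,j)$ avoids $\Theta$, and it meets a leg only if it contains the tip.

Let $z$ be ordinary and $x=z^*$. The tip of an interval is at distance $k+e-d(z,A_p)<k$ from $x$, by (ii). The tip of a point $p$ can lie in $\mathrm{Far}(x,1)$ only if $x=A_{-i}$ with $|i-p|\le1$. Since $2\le p\le L-1$, this would give $z\in Z_B$. Hence $\mathrm{Far}(x,1)$ consists of the tip of $z$ alone, which is at distance exactly $k$. So $M$ contains the tips of all ordinary vertices and exactly $\kappa$ further vertices.

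Take each item as many times as $M$ has vertices on its leg. This multiset has size at most $\kappa$. Consider a positive demand of a window, and the corresponding $x$ and $j$. By Claim 6.1, $\mathrm{Far}(x,j)$ meets no leg of an ordinary vertex. For (W2), it therefore meets only legs of items seen by the window. For (W1), it meets only legs of points seen by the window, because all tips of intervals are within $h+4L\le k-L$ of $x=A_{-i}$. Since $|M\cap\mathrm{Far}(x,j)|\ge j$, the multiset is a cover, and Lemma 5(b) applies. ◁

**Claim 6.3.** *If $\varphi$ is satisfiable, then $G$ has a multipacking of size $k$.*

*Proof of claim.* Let $M$ consist of the tips of all ordinary vertices and of the items given by Lemma 5(a). We show that $|M\cap N_r[x]|\le r$ for all $x$ and $1\le r<k$. Call a tip *outer* if its leg is attached to $C$. There are at most $L$ outer tips. Every leg is longer than $L$, so we may assume $r>L$ when $x\in\Theta$.

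*Case 1: $x\in Z$.* Let $j=k-r$. If $j>m$, then $r<h$ and the ball contains no tip. Otherwise $\mathrm{Arc}(x,j)$ has $2j-1$ vertices. If $j$ of them are ordinary, we are done by Claim 6.1.

If not, then $j<3L$. So the arc meets exactly one zone, say in $q$ vertices, and $x^*$ lies on the same path as that zone. These $q$ vertices contain an arc $\mathrm{Arc}(x',j')$ with $j'=\lceil q/2\rceil$. The pair that Claim 6.1 associates with $(x',j')$ is a window. Everything it sees is also seen by the pair associated with $(x,j)$. By (W1) for the zone $Z_B$, or (W2) for the zone $Z_A$,
$$|M\cap\mathrm{Far}(x,j)|\ge(2j-1-q)+\lceil q/2\rceil\ge j .$$

*Case 2: $x=C_i$ with $|i|\le10L$.* Both $s$ and $t$ are farther from $x$ than from $B_i$, by exactly $L$. Hence every tip in $N_r[x]$ is outer or lies in $N_{r-L}[B_i]$. By Case 1, the ball contains at most $L+(r-L)=r$ members of $M$.

*Case 3: $x=C_i$ with $10L<|i|<11L$.* Let $y$ be the nearer of $s,t$. The other one is at distance $20L$ from $y$, and more than $21L$ steps from $x$ along $C$. So every tip is at least as close to $y$ as to $x$, except possibly the tip of $y$ and the tips of points. These exceptions are within $h+12L$ of $y$. Thus $M\cap N_r[x]\subseteq N_r[y]$ when $r\ge h+12L$, and Case 1 applies.

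If $r<h$, the ball contains only outer tips, and there are at most $L<r$ of them. Let $h\le r<h+12L$. The tips in the ball that are not outer have their legs attached at distinct vertices of $Z$ within $r-h$ of $y$. The ball therefore contains at most $2(r-h)+1+L\le r+13L-h\le r$ tips.

*Case 4: $x\notin\Theta$.* Let the leg of $x$ be attached at $x'\in\Theta$. Apart from the tip of this leg, every tip in $N_r[x]$ lies in $N_{r-1}[x']$. This set contains no tip if $r=1$, and at most $r-1$ members of $M$ otherwise, by the previous cases. ◁

Claims 6.2 and 6.3 prove the lemma, and Theorem 1 follows. ∎

## 4 Trees with one extra edge (Proof of Theorem 2)

We first push fractional weight away from the cycle, in the spirit of the greedy algorithms for trees [3, 18]. We then round partial sums, as Bartholdi, Orlin and Ratliff [1] do for matrices with circular ones.

*Proof of Theorem 2.* Let $Z$ be the cycle of $G$, or any single vertex if $G$ is a tree. Deleting the edges of $Z$ leaves trees rooted at the vertices of $Z$. Let $p(v)$ be the root of the tree containing $v$, and let $h(v)=d(v,p(v))$.

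Order the vertices by non-increasing $h$, and put $k=\lfloor\mathrm{mp}_f(G)\rfloor$. Fractional multipackings with $y(V)=k$ exist, by scaling. Let $y$ be the lexicographically largest one. It is a vertex of their polytope and can be found by solving $n$ linear programs. All its values are at most 1. Let $F=\{v:0<y(v)<1\}$.

**Claim 2.1.** *Distinct $u,w\in F$ satisfy $|h(u)-h(w)|<d(p(u),p(w))$. In particular, they have different roots.*

*Proof of claim.* Otherwise we may assume $h(u)\ge h(w)+d(p(u),p(w))$. Put $p=p(u)$, so that $d(p,w)\le h(u)$. Let $T$ be the tree rooted at $p$, and let $v$ be the first vertex of $F\cap T$ in the order. Let $v'$ be a vertex of $F\setminus\{v\}$ nearest to $v$. Both $u$ and $w$ are within $h(v)$ of $p$, so $d(v,v')\le 2h(v)$.

We have $d(p,v')\le h(v)$, and $v'$ comes after $v$. For $v'\in T$, this follows from the choice of $v$. For $v'\notin T$, it follows from $h(v')<d(p,v')=d(v,v')-h(v)$.

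Let $N_r[x]$ be a ball that contains $v$ and is tight, that is, $y(N_r[x])=r$. We show that it contains $v'$. If $x\notin T$, then $d(x,v')\le d(x,p)+h(v)=d(x,v)\le r$.

If $x\in T$, let $a$ be the lowest common ancestor of $x$ and $v$, and put $r'=r-d(x,a)\ge d(a,v)$. By the choice of $v$, every vertex of $F$ in the subtree of $a$ is within $r'$ of $a$. Since $r$ is an integer, the ball contains some $z\in F\setminus\{v\}$. We have $d(a,z)\le r'$, because either $z$ is in that subtree or every path from $x$ to $z$ passes through $a$. Hence
$$d(v,v')\le d(v,z)\le d(v,a)+r'.$$
Either $v'$ is in the subtree of $a$, or $d(a,v')=d(v,v')-d(v,a)$. In both cases $d(a,v')\le r'$, so $v'\in N_r[x]$.

We can therefore move a small amount of weight from $v'$ to $v$ without violating any constraint. This contradicts the choice of $y$. ◁

List $F$ as $f_1,\dots,f_q$ in the cyclic order of the roots.

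**Claim 2.2.** *Every ball meets $F$ in a cyclically consecutive set.*

*Proof of claim.* Consider a ball $N_r[x]$. For each $u\in F\cap N_r[x]$ with $p(u)\ne p(x)$, fix a shortest path in $Z$ from $p(x)$ to $p(u)$. If there is no such $u$, the ball contains at most one vertex of $F$, and we are done. If $w\in F$ has its root on the path fixed for $u$, then Claim 2.1 gives
$$d(x,w)\le d(x,p(w))+h(w)\le d(x,p(w))+d(p(w),p(u))+h(u)=d(x,u)\le r.$$
So $F\cap N_r[x]$ consists exactly of the vertices of $F$ rooted in the union of these paths. This union is connected. ◁

Let $S_i=y(f_1)+\dots+y(f_i)$, with $S_0=0$. Note that $S_q$ is an integer. Define $y'(f_i)=\lfloor S_i\rfloor-\lfloor S_{i-1}\rfloor$, and let $y'=y$ outside $F$. Then $y'$ takes values in $\{0,1\}$ and $y'(V)=k$.

By telescoping, $|y'(I)-y(I)|<1$ for every set $I=\{f_i,\dots,f_j\}$. The same holds for $F\setminus I$, since $y'(F)=y(F)$. By Claim 2.2, we get $y'(N_r[x])<r+1$ for every ball. Thus $y'$ describes a multipacking of size $k$. It is maximum because $\mathrm{mp}(G)\le\mathrm{mp}_f(G)$. ∎

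## 5 Classes closed under subgraphs (Proof of Theorem 3)

*Proof of Theorem 3.* A graph has a multipacking of size $k$ exactly when it satisfies
$$\exists x_1\cdots\exists x_k\,\forall y\ \Big(\bigwedge_{i<j}x_i\ne x_j\ \wedge\bigwedge_{1\le r<k}\ \bigwedge_{I\subseteq[1,k],\,|I|=r+1}\ \bigvee_{i\in I}d(y,x_i)>r\Big).$$
The condition $d(y,x)>r$ is first-order definable. On a nowhere dense class, each first-order property can be decided in time $O(n^{1+\varepsilon})$ for every $\varepsilon>0$ [11]. This proves the first assertion.

If the distance conditions are precomputed as binary relations, the sentence has an existential block followed by one universal quantifier. Model checking such sentences is in W[2] [8, Chapter 7].

Now suppose $\mathcal C$ is not nowhere dense, and take $q$ as in Section 2. We subdivide the bipartite construction of [7]. Let $(U,\mathcal F,k)$ be an instance of the W[2]-hard Hitting Set problem [8], with $k\le|U|$. Add $3q+2$ new elements, each forming a singleton set, and increase $k$ by $3q+2$. Now every element is missed by some set. Build $G$ on $U\cup\mathcal F\cup\{z\}$ as follows.

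(i) Join $z$ to each $S\in\mathcal F$ by a path of length $q$.

(ii) Join $S\in\mathcal F$ to $u\in U$ by a path of length $q$ whenever $u\notin S$.

(iii) Attach a leg of length $k-1-q$ at each $u\in U$.

Then $G\in\mathcal C$. We show that $\mathrm{mp}(G)\ge k$ if and only if there is a hitting set of size at most $k$.

(If part) Extend the hitting set to size $k$, and let $M$ consist of the tips of its elements. These are pairwise at distance at least $2k-2$, so only a ball of radius $k-1$ containing all of $M$ could be violated. Its center would be the midpoint of a path of length $2k-2$ between two tips, hence some $S\in\mathcal F$. But $S$ contains a chosen element, whose tip is at distance more than $k-1$ from $S$.

(Only-if part) Let $M$ be a multipacking of size $k$, and let $H$ be the set of elements whose legs meet $M$. Every vertex outside the legs is within $3q\le k-1$ of every $S\in\mathcal F$. If $S\cap H=\emptyset$, then $M\subseteq N_{k-1}[S]$, which is impossible. So $H$ is a hitting set of size at most $k$. ∎

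## 6 Subexponential algorithm (Proof of Theorem 4)

Let $G$ be connected with $n\ge2$ vertices, and fix an integer $K\ge6$. Call a vertex $v$ *thin* if $|N_r[v]|\le Kr$ for all integers $r\ge1$, and *thick* otherwise. We show that a multipacking uses few thick vertices, and that most thin vertices form a set in which every ball has a bounded boundary.

**Lemma 7.** *A multipacking contains at most $2n/K$ thick vertices.*

*Proof.* We use the Vitali covering argument. For each thick vertex $v$, choose a ball $N_r[v]$ with more than $Kr$ vertices. Scan these balls by non-increasing radius, keeping each one that is disjoint from those already kept. The radii of the kept balls sum to at most $n/K$. After their radii are doubled, they cover all thick vertices and contain at most $2n/K$ members of the multipacking. ∎

The next proof counts the scales at which a ball is far from a single shortest path. This idea comes from the analyst's traveling salesman theorem of Jones [13] and its metric version by Schul [17]. We prove the discrete statement that we need directly.

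**Lemma 8.** *In polynomial time one can find a set $U$ of thin vertices, omitting at most $n/K$ thin vertices, such that for every vertex $z$ and integer $\rho$,*
$$|\{u\in U:d(z,u)=\rho\}|\le W:=(32K)^{4096K^3+12}.$$

*Proof.* Start from any vertex. Repeatedly take a vertex farthest from the part built so far, and add a shortest path from it to that part. This gives shortest paths $P_1,P_2,\dots$ of lengths $\ell_1\ge\ell_2\ge\cdots$, with $\sum_i\ell_i=n-1$. The diameter of $G$ is at most $2\ell_1$.

A *scale* is a number $\lambda\in\{1,2,4,\dots\}$ with $\lambda\le\ell_1$. By construction, each vertex is at distance less than $\lambda$ from some $P_i$ with $\ell_i\ge\lambda$. Call $\lambda$ *flat at $v$* if all of $N_{128\lambda}[v]$ lies within distance $2\lambda$ of a single path $P_i$. Otherwise call it *bent at $v$*.

**Claim 8.1.** *There are at most $1024K^2n$ pairs $(v,\lambda)$ with $v$ thin and $\lambda$ bent at $v$.*

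*Proof of claim.* For such a pair, choose $P_i$ with $\ell_i\ge\lambda$ and $d(v,P_i)<\lambda$. Some vertex of $N_{128\lambda}[v]$ is farther than $2\lambda$ from $P_i$. On a shortest path from $v$ to it, choose $\lambda$ vertices $p$ with $\lambda<d(p,P_i)\le2\lambda$. Charge $1/\lambda$ to each of the pairs $(p,i)$.

A pair $(p,i)$ determines $\lambda$. The thin vertices charging it are within $256\lambda$ of one another, so there are at most $256K\lambda$ of them. Hence the pair receives at most $256K$.

For fixed $i$, all charged vertices $p$ lie within $4\ell_i$ of any one thin vertex that chose $P_i$. So there are at most $4K\ell_i$ of them. Summing over $i$ proves the claim. ◁

Let $J=1024K^3$, and let $U$ consist of the thin vertices with at most $J$ bent scales. By Claim 8.1, at most $n/K$ thin vertices are omitted.

For $64\le t\le 2\ell_1$, let $\lambda(t)$ be the scale with $64\lambda(t)\le t<128\lambda(t)$. We use flatness through the following fact.

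$(*)$ *If $\lambda(t)$ is flat at $v$, then the vertices at distance $t$ from $v$ split into at most two classes. Distances are less than $t/4$ within a class, and at least $t$ between classes.*

To see this, write $\lambda=\lambda(t)$ and take the path witnessing flatness. Let $\pi(x)$ be the position on it of a vertex nearest to $x$, shifted so that $\pi(v)=0$. On $N_t[v]$, the quantities $|\pi(x)-\pi(y)|$ and $d(x,y)$ differ by at most $4\lambda$. Split the vertices at distance $t$ by the sign of $\pi$. Distances are then at most $12\lambda$ within a class, and at least $2t-12\lambda$ between classes.

**Claim 8.2.** *Let $v,u,u'$ be at distance $\rho$ from $z$. Put $\delta=d(v,u)$ and $\delta'=d(v,u')$. If $\delta\ge128$ and $2\delta\le\delta'\le\rho$, then $\lambda(t)$ is bent at $v$ for some integer $t$ with $\delta/2\le t\le\delta'$.*

*Proof of claim.* Suppose not. Let $u=x_0,\dots,x_\rho=z$ and $v=y_0,\dots,y_\rho=z$ be shortest paths, and put $t_i=d(v,x_i)$. Then $t_i\ge\max(i,\delta-i)\ge\delta/2$. Since $t_0=\delta$ and $t_\rho=\rho$, there is a first index $j$ with $t_j=\delta'$. Statement $(*)$ applies to $t_0,\dots,t_j$.

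We show by induction that $d(x_i,y_{t_i})\ge t_i$ for $i\le j$. For $i=0$, compare distances to $z$. In each step both vertices move by at most one edge, so
$$d(x_{i+1},y_{t_{i+1}})\ge t_i-2\ge t_{i+1}-3>t_{i+1}/4.$$
By $(*)$, this distance is then at least $t_{i+1}$.

Comparing distances to $z$ also gives $d(u',y_{\delta'})\ge\delta'$ and $d(u',x_j)\ge j\ge\delta'-\delta\ge\delta'/2$. So $u'$, $x_j$ and $y_{\delta'}$ are at distance $\delta'$ from $v$, and pairwise at distance at least $\delta'/2$. This contradicts $(*)$. ◁

Fix $z$ and $\rho$, and let $S=\{u\in U:d(z,u)=\rho\}$. We may assume $|S|\ge2$. For $v\in S$, put
$$D(v)=\{\lfloor\log_2d(v,u)\rfloor:u\in S\setminus\{v\}\}.$$
Discard the values $e<7$, and the at most two values with $2^{e+1}>\rho$. List the others as $e_1<e_2<\cdots$. Applied to $e_i$ and $e_{i+2}$, Claim 8.2 gives a bent scale $2^{e-6}$ with $e_i-1\le e\le e_{i+2}$. These ranges are disjoint for $i=1,5,9,\dots$. Hence $|D(v)|\le4J+12$.

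Next, a set of thin vertices of diameter $\delta\ge1$ splits into at most $32K$ parts of diameter at most $\delta/4$. Indeed, take a maximal subset with pairwise distances greater than $\delta/8$. The balls of radius $\delta/16$ around its members are disjoint, and each has more than $\delta/16$ vertices. They all lie in a ball of radius $2\delta$ around a thin vertex. So the subset has at most $32K$ members, and we assign each vertex of the set to a nearest one.

Starting from $S$, repeatedly split in this way and keep a largest part. Suppose a single vertex $v$ remains after $q$ steps. Then $|S|\le(32K)^q$. A set of diameter $\delta$ in this sequence contains a vertex whose distance from $v$ is between $\delta/2$ and $\delta$. The diameter drops by a factor of at least 4 in each step, so these distances give $q$ different members of $D(v)$. Therefore $q\le4J+12$ and $|S|\le W$. ∎

*Proof of Theorem 4.* We may assume that $G$ is connected and $n\ge K$. Take $U$ from Lemma 8. Cut a depth-first walk around a spanning tree into at most $\lceil 2n/K\rceil$ segments of at most $K$ vertex visits. Group the vertices of $U$ by the segment of their first visit. Each group has at most $K$ vertices, pairwise at distance less than $K$.

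A multipacking $M$ has at most $3n/K$ vertices outside $U$, by Lemmas 7 and 8. Guess $M\setminus U$ and the number of members of $M$ in each group. There are $2^{O(n\log K/K)}$ guesses, and each determines $|M|$.

For a given guess, introduce one Boolean variable for each vertex of $U$. Each guessed count is a constraint on at most $K$ variables. Now consider a ball $N_r[z]$. The guess fixes the contributions to $|M\cap N_r[z]|$ of $V\setminus U$ and of all groups contained in the ball. If a group has vertices both inside and outside the ball, all its vertices are at distance strictly between $r-K$ and $r+K$ from $z$. By Lemma 8, such groups have at most $2KW$ vertices in total. So the ball constraint involves at most $2KW$ variables.

Write each constraint by forbidding its violating assignments. This gives a CNF formula of width $w=2KW$ with $O(2^wn^2)$ clauses. Its solutions are exactly the multipackings consistent with the guess. Among the satisfiable formulas, take one with the largest $|M|$, and find a solution by fixing its variables one at a time. Choosing $K$ large enough in terms of $\varepsilon$ proves the theorem. ∎

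We quote the following result of the preprint [5] in the form recorded in [14, Section 1.3].

**Theorem 9** ([5, Theorem 1])**.** *One deterministic algorithm decides every CNF formula $\Phi$ of width at most $w$ on $n$ variables in time $2^{O(w^2n\log\log n/\sqrt{\log n})}|\Phi|^{O(1)}$, with constants independent of $w$.*

**Corollary 10.** *Given Theorem 9, a maximum multipacking of an $n$-vertex graph can be computed in time $2^{o(n)}$.*

*Proof.* Use $K=\max(6,\lfloor(\log\log n)^{1/4}\rfloor)$ in the preceding proof. There are $2^{o(n)}$ guesses. The width is $2^{O(K^3\log K)}=(\log n)^{o(1)}$. So each formula has polynomial size and is solved in time $2^{o(n)}$. ∎

## 7 Conclusion

Multipacking is polynomial-time solvable on graphs with at most one cycle, and NP-complete once two independent cycles are allowed. We leave the following questions open.

1. The cycles in our reduction share edges. Is the problem polynomial-time solvable on cactus graphs with a bounded number of cycles?
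2. Does Theorem 1 still hold when all legs have bounded length?
3. Our choice of $K$ gives only a slowly growing saving in the exponent. Is time $2^{O(n/(\log n)^{\delta})}$ possible for some $\delta>0$?
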